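\documentclass[12pt,notitlepage,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wup}{\mathcal{W}^{\uparrow}}
\newcommand{\Ldn}{\mathcal{L}^{\downarrow}}
\newcommand{\dom}{\trianglelefteq}

\begin{document}

\title{\textbf{Large player classes and exponentially accurate weighted voting}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple game whose coalitional ($C$-)desirability relation is complete need not be weighted. We show that, if every class of equally desirable players has at least $m$ members, then some weighted majority rule gives the right status to all but a fraction $Ce^{-cm}$ of the coalitions. The constants are absolute, so the number of classes plays no role, and the exponential order is optimal. The previous bound, due to Einy and Haimanko, was $O(1/\sqrt m)$ for a bounded number of classes. Smaller classes may also be present: they add to the error at most a constant times a fixed power of the largest Banzhaf index among their members.

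We also obtain exact weightedness. Every $C$-complete game coincides with a weighted rule on a Euclidean ball of class shares whose radius is an absolute constant. Consequently, an $n$-player game is weighted iff it extends to a $C$-complete game in which each player has $O(\sqrt n)$ copies. The order $\sqrt n$ is optimal.

\emph{JEL Classification Numbers}: C71, D72.
\end{abstract}

\section{Introduction}

\subsection{The background}

A simple game is a weighted majority game precisely when no list of winning coalitions can be turned into a list of losing ones by trading players (Elgot (1961), Taylor and Zwicker (1992)). For lists of length two, this condition has an ordinal meaning: any two coalitions can be compared in desirability. Games with this property are called \emph{$C$-complete}, or $2$-asummable in threshold logic. They need not be weighted (Einy (1985)), and no fixed list length suffices (Taylor and Zwicker (1995)). In fact, the shortest offending list in an $n$-player game can have length $n^{(1/2+o(1))n}$ (Han (2026)).

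With a nonatomic continuum of players, $C$-completeness does imply weightedness under continuity assumptions (Einy and Neyman (1990)). Einy and Haimanko (2026) recently examined how much of this survives in finite games with $d$ classes of equally desirable players, each of size at least $n_{\min}$. They bounded the amount by which a losing coalition must outweigh a winning one. They also bounded the least fraction $\delta$ of coalitions that a weighted rule mislabels:
\begin{equation}\label{eq:EH}
\delta=O\Bigl(\sqrt d\,(\log_2 d+2)/\sqrt{n_{\min}}\Bigr).
\end{equation}
This says nothing when $d\ge n_{\min}$, or when even one player has no equal. They asked whether $\delta$ vanishes faster (their Section 7.3), and whether some strengthening of the large-class assumption yields full weightedness (their Section 7.1).

\subsection{Misclassification and the main results}

We determine the order of $\log(1/\delta)$ in the worst case, with no restriction on the number of classes. For absolute constants $c,C>0$, every $C$-complete game satisfies
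\[
\delta\le Ce^{-c\,n_{\min}},
\]
and only the constants can be improved. An error of $\varepsilon$ is thus guaranteed by classes of size $O(\log(1/\varepsilon))$, where (\ref{eq:EH}) requires a size of order $d\log^2d/\varepsilon^2$.

This is a special case of Theorem \ref{thm:main}, which applies to all $C$-complete games. Let $\beta(m)$ be the largest Banzhaf index of a player whose class has fewer than $m$ members. Then, for every $m$,
\[
\delta\le C\bigl(e^{-cm}+\beta(m)^{1/11}\bigr).
\]
So a $C$-complete game can be far from weighted only if it has a player who is both powerful and nearly unique. The same bound holds when each player votes ``yes'' with any fixed probability $p\in(0,1)$, which is the relevant setting for supermajority rules.

The proof builds on an exact statement. Describe a coalition by the share that it contains of each class. Theorem \ref{thm:exact} shows that a $C$-complete game is \emph{exactly} weighted on the coalitions whose share vector is within Euclidean distance $1/66$ of $(1/2,\dots,1/2)$, and on a similar ellipsoid around every other interior point. This gives an answer to the second question in the form of a necessary and sufficient condition: an $n$-player game is weighted iff it extends to a $C$-complete game with about $33\sqrt n$ copies of each player (Corollary \ref{cor:replica}). Trades of length two in a game with $O(n^{3/2})$ players thereby replace trades of superexponential length in the original game.

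\subsection{Related approaches}

Einy and Haimanko (2026) average winning coalitions and round the result. Each rounding may cost a player, which leaves an undetermined band of coalitions around the quota. We instead \emph{add} differences between winning and losing coalitions, and pay for corrections with exchanges of players that almost never affect the outcome. The sums are kept small by the bound conjectured by Koml\'os and recently proved by Guo et al.\ (2026); Karingula and Lovett (2026) give an elementary proof.

Several other ingredients are borrowed. Profiles and their ordering by partial sums come from Carreras and Freixas (1996). Treating a head of strong players separately from a tail of weak ones is standard for threshold functions (Servedio (2007), Matulef et al.\ (2010)). Choosing a maximal set that supports no small relation is a device of inverse Littlewood--Offord theory (Tao and Vu (2009)), and our rounding in Section \ref{app:head} follows Beck and Fiala (1981). Characterizing representability through richer ordinal extensions goes back, for comparative probability, to Kraft et al.\ (1959). Finally, the example in Section \ref{app:replica} hides a trade among the ties of a weighted rule, as do those of Taylor and Zwicker (1995) and Han (2026).

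\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation and states the balancing results that we use. Section \ref{sec:main} contains the two theorems, with the proof of the exact one and the main steps in the proof of the other. Section \ref{sec:tight} concerns tightness, and Section \ref{sec:concl} lists open questions. The remaining proofs are in the Appendix.

\section{Preliminaries and basic notions}\label{sec:prelim}

\subsection{Simple games and desirability relations}

A \emph{game} $G=(N,\mathcal W)$ consists of a player set $N=\{1,\dots,n\}$ and a family $\mathcal W$ of \emph{winning} coalitions that is closed under supersets, contains $N$ and omits $\emptyset$. All other coalitions are \emph{losing}. The game is \emph{weighted} if there are $w\in\R^N_+$ and $q\in\R$ such that $A\in\mathcal W$ iff $\sum_{i\in A}w_i\ge q$.

\begin{definition}[\textbf{$C$-completeness}]
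Write $A\succeq_C B$ if $B\cup R\in\mathcal W$ implies $A\cup R\in\mathcal W$ for every $R\subseteq N\setminus(A\cup B)$. The game is \emph{$C$-complete} if any two coalitions are comparable under $\succeq_C$.
\end{definition}

A \emph{$2$-trade} consists of two winning and two losing coalitions, not necessarily distinct, such that each player occurs equally often in the two pairs. A game is $C$-complete iff it has no $2$-trade (Einy and Haimanko (2026, Section 2.1), following Taylor and Zwicker (1995)). In a $C$-complete game, $\succeq_C$ restricts to a complete preorder on single players, whose equivalence classes are the \emph{player classes}. We number the players from the most desirable to the least. Thus a winning coalition remains winning when a member $j$ is replaced by a nonmember $i<j$.

\subsection{Cells, profiles and dominance}

Cut $N$ into consecutive intervals $N_1,\dots,N_d$, each contained in a player class. We call them \emph{cells}, and put $n_t=|N_t|$. A \emph{profile} is an integer vector $x$ with $0\le x_t\le n_t$ for all $t$. The status of a coalition $A$ depends only on its profile $(|A\cap N_t|)_t$, so profiles too are winning or losing.

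For $z,z'\in\R^d$ let $S_k(z)=z_1+\dots+z_k$, and write $z\dom z'$ if $S_k(z)\le S_k(z')$ for all $k$. Define
\begin{align*}
\Wup&=\{z\in\R^d:\ x\dom z\text{ for some winning profile }x\},\\
\Ldn&=\{z\in\R^d:\ z\dom y\text{ for some losing profile }y\}.
\end{align*}
The next lemma extends the profile form of $2$-trade robustness in Einy and Haimanko (2026, Section 2.2).

\begin{lemma}[\textbf{No dominated $2$-trades}]\label{lem:trade}
In a $C$-complete game, $\Wup+\Wup$ and $\Ldn+\Ldn$ are disjoint.
\end{lemma}

In particular $\Wup\cap\Ldn=\emptyset$. Hence every profile in $\Wup$ wins and every profile in $\Ldn$ loses.

\subsection{Misclassification and power}

Fix $p\in(0,1)$ and put $\theta=\min\{p,1-p\}$. Let $X$ be the random coalition that contains each player independently with probability $p$. We identify it with its indicator vector, or with its profile when cells have been chosen. Let $f$ be the indicator function of $\mathcal W$.

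\begin{definition}[\textbf{Misclassification measure}]
\[
\delta_p(G)=\min_{w\in\R^N_+,\ q\in\R}\Pr\bigl(f(X)\ne\mathbf 1\{w\cdot X\ge q\}\bigr).
\]
\end{definition}

Thus $\delta_{1/2}$ is the measure $\delta$ of Einy and Haimanko (2026). Let $\beta_i$ be the probability that $X\cup\{i\}$ wins and $X\setminus\{i\}$ loses. For $p=1/2$ this is the (non-normalized) Banzhaf index. Let $\beta(m)$ be the largest $\beta_i$ among players whose class has fewer than $m$ members, or $0$ if there is no such player.

The covariance of $f(X)$ with the vote of $i$ equals $p(1-p)\beta_i$, and our numbering makes it nonincreasing in $i$. Bessel's inequality gives $\sum_i\beta_i^2\le1/(4p(1-p))\le 1/\theta$. Therefore
\begin{equation}\label{eq:beta}
\beta_1\ge\dots\ge\beta_n\qquad\text{and}\qquad\beta_i\le(\theta i)^{-1/2}.
\end{equation}

\subsection{Balancing vectors}

We use three known results.

\begin{itemize}
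\item \emph{The Koml\'os bound} (Guo et al.\ (2026, Theorem 1.1)). Any finitely many real vectors $v_i$ with $\|v_i\|_2\le1$ admit signs with $\|\sum_i\pm v_i\|_\infty<3\sqrt{2\pi}<8$.
\item \emph{The Steinitz lemma} (Grinberg and Sevast'yanov (1980)). Vectors of norm at most $1$ that sum to zero in an $r$-dimensional normed space can be ordered so that all partial sums have norm at most $r$.
\item \emph{The alternatives of Gordan and Ville.} Let $U\subset\Z^d$ be finite. If no $w\in\R^d$ has $w\cdot u>0$ for all $u\in U$, then some nonempty list of elements of $U$, with repetitions, sums to $0$. If no such $w$ exists in $\R^d_+$, then some such list has a coordinatewise nonpositive sum.
\end{itemize}

A \emph{splitting} of $\{1,\dots,k\}$ is a family $\mathcal T$ of nonempty subsets that contains the whole set, and in which every member with at least two elements is a disjoint union of two members.

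\begin{lemma}[\textbf{Balanced splitting}]\label{lem:split}
If $v_1+\dots+v_k=0$ and $\|v_i\|_2\le\alpha$ for all $i$, then there is a splitting $\mathcal T$ with $\|\sum_{i\in I}v_i\|_\infty\le16\alpha$ for every $I\in\mathcal T$.
\end{lemma}

\section{The main results}\label{sec:main}

\subsection{The bound on misclassification}

\begin{theorem}[\textbf{Exponentially small misclassification}]\label{thm:main}
For every $p\in(0,1)$ there are $c,C>0$, depending only on $p$, such that every $C$-complete game $G$ and every integer $m\ge1$ satisfy
\begin{equation}\label{eq:main}
\delta_p(G)\le C\bigl(e^{-cm}+\beta(m)^{1/11}\bigr).
\end{equation}
\end{theorem}

Since $\beta(n_{\min})=0$, we obtain the following.

\begin{corollary}[\textbf{Large player classes}]\label{cor:large}
Every $C$-complete game satisfies $\delta_p(G)\le Ce^{-c\,n_{\min}}$, whatever the number of its players and of its classes.
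\end{corollary}

\subsection{Exact weightedness}

The proof of the next theorem is also the model for that of Theorem \ref{thm:main}.

\begin{theorem}[\textbf{Exact weightedness on an ellipsoid}]\label{thm:exact}
Let $G$ be $C$-complete, with cells of sizes $n_1,\dots,n_d$. Let $p_1,\dots,p_d\in(0,1)$ and $\theta_t=\min\{p_t,1-p_t\}$, and let $E$ be the set of profiles $x$ with
\[
\sum_{t=1}^d\Bigl(\frac{x_t/n_t-p_t}{\theta_t}\Bigr)^2\le\frac1{33^2}.
\]
Then there are $w\in\R^d_+$ and $q\in\R$ such that $x\in E$ wins iff $w\cdot x\ge q$.
\end{theorem}

\begin{proof}
Suppose not. By Ville's alternative there are winning $x^i\in E$ and losing $y^i\in E$, $1\le i\le k$, with $\sum_i(x^i-y^i)\le0$. Raise negative entries of the vectors $x^i-y^i$ towards zero until they become integer vectors $u^i$ with $\sum_iu^i=0$. Each $y^i+u^i$ is a profile that is at least $x^i$, so it wins.

The vectors $(u^i_t/(\theta_tn_t))_t$ have Euclidean norm at most $2/33$. Write $u(I)=\sum_{i\in I}u^i$. Lemma \ref{lem:split} gives a splitting $\mathcal T$ with $|u(I)_t|\le\frac{32}{33}\theta_tn_t$ for all $t$ and all $I\in\mathcal T$. Hence $y+u(I)$ is a profile whenever $y\in E$ and $I\in\mathcal T$.

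We show by induction on $|I|$ that for each $I\in\mathcal T$ there is a losing $y\in E$ for which $y+u(I)$ wins. For $I=\{i\}$ take $y^i$. If $I$ splits into $I'$ and $I''$, with corresponding profiles $y'$ and $y''$, then
\[
\bigl(y'+u(I')\bigr)+\bigl(y''+u(I'')\bigr)=y''+\bigl(y'+u(I)\bigr).
\]
Both terms on the left win and $y''$ loses, so $y'+u(I)$ wins by Lemma \ref{lem:trade}. For the whole index set $u(I)=0$, and we obtain a profile that both wins and loses.
\end{proof}

\begin{definition}[\textbf{Replicas}]
Let $M$ be odd. An \emph{$M$-replica} of $G=(N,\mathcal W)$ is a game on $N\times\{1,\dots,M\}$ in which the $M$ copies of each player are equally desirable, and in which a coalition with $(M+1)/2$ copies of every $i\in A$ and $(M-1)/2$ copies of every $i\notin A$ wins iff $A\in\mathcal W$.
\end{definition}

\begin{corollary}[\textbf{An ordinal characterization of weightedness}]\label{cor:replica}
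Let $M\ge33\sqrt n$ be odd. An $n$-player game is weighted iff it has a $C$-complete $M$-replica.
\end{corollary}

\begin{proof}
If the game has weights $w$ and quota $q$, give each copy the weight of its original and use the quota $q+\frac{M-1}2\sum_iw_i$. This replica is weighted, hence $C$-complete. Conversely, apply Theorem \ref{thm:exact} to the replica, with the groups of copies as cells and all $p_t=1/2$. Each profile in $\{(M\pm1)/2\}^n$ lies in $E$, because $n/M^2\le33^{-2}$. The resulting weights represent the original game.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

When there are many classes, a random coalition lies far outside the ellipsoid of Theorem \ref{thm:exact}. We therefore reduce the dimension in two ways. Among the strongest players, whose cells may be exponentially many, we discard all but a small multiple of $m$ directions, by showing that the others hardly ever matter. The remaining players are averaged over blocks of growing length.

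\subsubsection{Head, buffer and blocks}

Constants implied by $O(\cdot)$ depend only on $p$. Put
\begin{gather*}
\eta=\theta/1000,\qquad s=\lfloor\eta^4m\rfloor,\qquad r=\lceil2s/\theta\rceil,\qquad D=\lfloor2^s/m\rfloor,\\
b=\beta(m)+(\theta Dm)^{-1/2},\qquad \ell=\lfloor b^{-10/11}\rfloor .
\end{gather*}
We may assume that $m$ and $1/b$ are sufficiently large in terms of $p$, as otherwise (\ref{eq:main}) holds trivially for a large $C$. Then $1\le s\le r\le\eta^3m$ and $Dm\ge2^{s-1}$, and it suffices to prove that
\begin{equation}\label{eq:goal}
\delta_p(G)=O\bigl(2^{-s}+b^{1/11}\bigr).
\end{equation}

Take the classes that precede the first class with fewer than $m$ members (all classes, if there is no such class). Cut them into intervals with sizes in $[m,2m)$, and keep the first $D$ intervals, or all of them if there are fewer. These are the \emph{head} cells. Their index set $H$ may be empty. Every other player forms a cell alone and belongs to the \emph{tail}. By (\ref{eq:beta}),
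\begin{equation}\label{eq:tailbeta}
\beta_i\le b\qquad\text{for every tail player }i.
\end{equation}

Number the positions in the tail $1,2,\dots$. The first $\ell$ positions form the \emph{buffer}. The rest are cut into consecutive \emph{blocks}, the block that starts after position $j$ having length $\lceil j^{2/3}\rceil$. To complete the buffer and the last block, append null players. This preserves $C$-completeness and (\ref{eq:tailbeta}), and they will be removed at the end.

For $z\in\R^d$, let $z_H$ be its restriction to the head and $\bar z_B$ its average over the block $B$. Let $\hat z$ be obtained from $z$ by replacing each coordinate in each block $B$ by $\bar z_B$. Vectors in $\R^H$ are extended by zeros when needed. Finally, let
\[
R(\alpha)=\{\text{profiles }x:\ |x_t-pn_t|\le\alpha m\text{ for all }t\in H\}.
\]

\subsubsection{Negligible exchanges in the head}

The following lemma is the source of the exponential rate. It provides a lattice $V$ of exchanges, of small codimension, and a single vector $g$ that compensates for any of them. Yet $g$ is almost never decisive.

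\begin{lemma}[\textbf{Negligible exchanges}]\label{lem:head}
There are a subgroup $V\subseteq\Z^H$ and a vector $g\in\{-1,0,1\}^H$ such that:
\begin{itemize}
\item[(a)] the real span of $V$ has codimension at most $r$ in $\R^H$, and each of its points is within $\|\cdot\|_\infty$-distance $r$ of $V$;
\item[(b)] if $v\in V$, $\|v\|_\infty\le100\eta m$, and $x\in R(200\eta)$ wins, then $x+v+g$ wins;
\item[(c)] $\Pr\bigl(X\in R(\eta),\ X\text{ wins},\ X-g\text{ loses}\bigr)\le2^{-s}$.
\end{itemize}
\end{lemma}

\subsubsection{Good profiles}

Let $\Pi$ be the orthogonal projection of $\R^H$ onto $V^\perp$, and define the linear map
\[
\Phi(z)=\bigl(\Pi z_H/m,\ (\bar z_B)_B\bigr).
\]
Note that $\Phi(\hat z)=\Phi(z)$. Let $\mu$ be the expected profile of $X$, and let $e$ be the unit vector of the last buffer player. Call a profile $x$ \emph{good} if
\begin{itemize}
\item[(G1)] $x\in R(\eta)$;
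\item[(G2)] $\|\Phi(x-\mu)\|_2\le\eta$;
\item[(G3)] $\hat x-g-e\in\Wup$ if $x$ wins, and $\hat x\in\Ldn$ if $x$ loses.
\end{itemize}

\begin{lemma}[\textbf{Almost all profiles are good}]\label{lem:good}
The probability that $X$ is not good is $O(2^{-s}+\ell^{-1/10})$.
\end{lemma}

\subsubsection{Separating the good profiles}

\begin{lemma}[\textbf{Exact separation}]\label{lem:sep}
Let $\xi\in\{0,1\}^\ell$ have $\xi_\ell=1$. Some threshold rule with real weights correctly classifies all good profiles that equal $\xi$ on the buffer.
\end{lemma}

\begin{proof}
We begin with a rounding operation. Suppose that the head and buffer coordinates of $z$ are those of a profile, and that its other coordinates lie in $[0,1]$. Define $z^\circ$ by $S_k(z^\circ)=\lfloor S_k(z)\rfloor$ for all $k$. Then $z^\circ$ is a profile with the same head and buffer as $z$, and
\begin{equation}\label{eq:round}
z-e\dom z^\circ\dom z.
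\end{equation}

Suppose that the lemma fails. By Gordan's alternative there are good winning $x^i$ and good losing $y^i$, all equal to $\xi$ on the buffer, with $\sum_i(x^i-y^i)=0$. Put $u(I)=\sum_{i\in I}(\hat x^i-\hat y^i)$. This vector is integral on the head, zero on the buffer and constant on each block. By (G2) and Lemma \ref{lem:split}, there is a splitting $\mathcal T$ with
\[
\|\Phi(u(I))\|_\infty\le32\eta\qquad(I\in\mathcal T).
\]

The vector $u(I)_H-\Pi u(I)_H$ lies in the span of $V$. So Lemma \ref{lem:head}(a) gives $v(I)\in V$ such that $\tilde u(I)=u(I)-v(I)$ satisfies
\[
\|\tilde u(I)_H\|_\infty\le32\eta m+r\le33\eta m.
\]
We take $v(I)=0$ for singletons, which (G1) permits, and for the whole index set, where $u(I)=0$.

\medskip\noindent\textbf{Claim.} For every $I\in\mathcal T$ there is $y$ among the $y^i$ with $\hat y+\tilde u(I)-g-e\in\Wup$.
\medskip

For $I=\{i\}$ take $y^i$ and use (G3) for $x^i$. Now let $I$ split into $I'$ and $I''$, for which the Claim holds with $y'$ and $y''$. Put
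\[
z=\hat y'+\tilde u(I)-g-e,\qquad v=\tilde u(I)-\tilde u(I')-\tilde u(I'').
\]
Then $v\in V$ and $\|v\|_\infty\le99\eta m$. The head coordinates of $z$ are integers within $35\eta m$ of $pn_t$. Its buffer coordinates are $0$ or $1$, since $\xi_\ell=1$. Its block coordinates are within $33\eta<\theta$ of $p$. Hence $z^\circ$ is defined, and $z^\circ-v-g$ is a profile in $R(200\eta)$.

If $z^\circ$ lost, then so would $z^\circ-v-g$, by Lemma \ref{lem:head}(b). By (\ref{eq:round}) we would have $z-v-g-e\in\Ldn$. But $\hat y''\in\Ldn$ by (G3), and
\[
\hat y''+(z-v-g-e)=\bigl(\hat y'+\tilde u(I')-g-e\bigr)+\bigl(\hat y''+\tilde u(I'')-g-e\bigr),
\]
where both terms on the right are in $\Wup$. This contradicts Lemma \ref{lem:trade}. So $z^\circ$ wins and $z\in\Wup$, which proves the Claim.

For the whole index set, the Claim gives $\hat y-g-e\in\Wup$, and hence $\hat y-g\in\Wup$. Since profiles have integer partial sums, also $\hat y^\circ-g\in\Wup$. This is therefore a winning profile in $R(200\eta)$, and Lemma \ref{lem:head}(b) with $v=0$ shows that $\hat y^\circ$ wins. However, $\hat y^\circ\dom\hat y\in\Ldn$, a contradiction.
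\end{proof}

\subsubsection{Conclusion of the proof}

Let $X^\xi$ be $X$ with its buffer replaced by $\xi$. First take $\xi$ to be an independent copy of the buffer of $X$. Then $X^\xi$ has the law of $X$. Resampling the buffer one player at a time and using (\ref{eq:tailbeta}), we get $\Pr(f(X)\ne f(X^\xi))\le\ell b$. The event $\xi_\ell=1$ has probability $p$. So by Lemma \ref{lem:good} there is a fixed $\xi$ with $\xi_\ell=1$ and
\begin{align*}
\Pr\bigl(f(X)\ne f(X^\xi)\bigr)+\Pr\bigl(X^\xi\text{ is not good}\bigr)&=O\bigl(\ell b+2^{-s}+\ell^{-1/10}\bigr)\\
&=O\bigl(2^{-s}+b^{1/11}\bigr).
\end{align*}
Apply the rule of Lemma \ref{lem:sep} to $X^\xi$. The result is a threshold rule $\varphi(X)$ with real weights, which differs from $f(X)$ with at most this probability.

It remains to remove negative weights and the appended null players. Let $i$ be a player with a negative weight, or a null player. Given all other votes, the covariance of $f(X)$ and $\varphi(X)$ is nonpositive. Since $\Pr(f\ne\varphi)=\mathbf Ef+\mathbf E\varphi-2\mathbf E(f\varphi)$, the error does not increase if $\varphi$ is fed an independent copy of the vote of $i$. The same is then true for one of the two constant values of that vote. Fixing this value deletes the weight of $i$ and only changes the quota. Repeating the step proves (\ref{eq:goal}), and with it Theorem \ref{thm:main}.\qed

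\section{Tightness of the bounds}\label{sec:tight}

For every $m\ge5$, Einy and Haimanko (2026, Section 4.2) construct a $C$-complete game $\widetilde G_m$ with three classes of size $m$ that is not weighted. Every weighted rule mislabels at least one of its coalitions, so $\delta_p(\widetilde G_m)\ge\theta^{3m}$. Together with Corollary \ref{cor:large}, this gives the first statement below.

\begin{proposition}[\textbf{Both terms in (\ref{eq:main}) are needed}]\label{prop:tight}
\leavevmode
\begin{itemize}
\item[(i)] As $m\to\infty$, the supremum of $\delta_p$ over $C$-complete games with $n_{\min}\ge m$ is $e^{-\Theta(m)}$.
\item[(ii)] Let $p=1/2$ and $\pi_m=\binom{2m}m4^{-m}$, which is of order $m^{-1/2}$. For every $m$ there is a $C$-complete game with $\beta(m)\le\pi_m$ and $\delta\ge2^{-15}\pi_m$.
\end{itemize}
\end{proposition}

By (ii), the second term in (\ref{eq:main}) cannot be dropped, and its exponent cannot be raised above $1$.

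The number of copies in Corollary \ref{cor:replica} is also of the right order. It follows that the Euclidean norm in Theorem \ref{thm:exact} cannot be replaced by the supremum norm, whatever constant is used for the radius.

\begin{proposition}[\textbf{Order $\sqrt n$ copies are needed}]\label{prop:replica}
Let $h$ be a power of $2$, and let $M<\sqrt h/4$ be a positive odd integer. Some game with $n=2h-3$ players is not weighted but has a $C$-complete $M$-replica.
\end{proposition}

\section{Concluding remarks}\label{sec:concl}

$C$-completeness forces a game to be exactly weighted near every interior vector of class shares. When the classes are large, it confines the failure of weightedness to an exponentially unlikely set of coalitions, however many classes there are. We end with three questions that this paper does not settle.

\subsection{Can the exponent $1/11$ in (\ref{eq:main}) be replaced by $1$?}

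Proposition \ref{prop:tight}(ii) leaves this possible. Our exponent comes from averaging over blocks and fixing the buffer, and we have not tried to optimize it.

\subsection{Can the weights be found efficiently?}

Our weights are obtained by a separation argument over exponentially many profiles, and they may depend on $p$. It would be useful to compute weights of the same accuracy from a small number of queries to the game.

\subsection{What is the worst-case excess in constant-sum games?}

Einy and Haimanko (2026, Section 7.2) also ask whether, in constant-sum $C$-complete games, losing coalitions need to outweigh winning ones by only $O(1/n_{\min}^2)$. That question concerns all coalitions, including those that contain almost all or almost none of some class, and our method does not reach these.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:trade}}

If the lemma fails, there are winning profiles $x,x'$ and losing profiles $y,y'$ with $x+x'\dom y+y'$. Realize $x,x'$ by coalitions $A,A'$ that occupy the last places of each cell, and $y,y'$ by coalitions $B,B'$ that occupy the first places. Inside a cell, the partial sums of the indicators of $A,A'$ lie weakly below the linear interpolation of their values at the two ends, and those of $B,B'$ lie weakly above it. Hence the vectors $a=\chi_A+\chi_{A'}$ and $a^*=\chi_B+\chi_{B'}$ in $\Z^n$ satisfy $a\dom a^*$.

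Among all winning $A,A'$ and losing $B,B'$ with $a\dom a^*$, choose a quadruple that minimizes $\sum_k(S_k(a^*)-S_k(a))$. As there is no $2$-trade, $a\ne a^*$. Let $i$ be the first index with $S_i(a)<S_i(a^*)$, so that $a_i<a^*_i\le2$.

If $S_k(a)<S_k(a^*)$ for all $k\ge i$, add $i$ to one of $A,A'$ that lacks it. Otherwise let $j>i$ be the first index with $S_j(a)=S_j(a^*)$, so that $a_j>a^*_j$. Then $a_j>a_i$ or $a^*_i>a^*_j$, since otherwise $a_j\le a_i<a^*_i\le a^*_j<a_j$. In the first case one of $A,A'$ contains $j$ but not $i$, and we replace $j$ by $i$ in it. In the second case one of $B,B'$ contains $i$ but not $j$, and we replace $i$ by $j$ in it.

Each of these changes preserves the four statuses and the relation $a\dom a^*$, and lowers the minimized sum. This is a contradiction.

\subsection{Proof of Lemma \ref{lem:split}}

Write $v(I)=\sum_{i\in I}v_i$, and start from the whole set, whose sum is $0$. Let $I$ contain distinct $i,j$ and satisfy $\|v(I)\|_\infty\le16\alpha$. Apply the Koml\'os bound to $v_i-v_j$ and the remaining vectors of $I$, all of which have Euclidean norm at most $2\alpha$. We obtain a signed sum $y$ of the vectors of $I$, with $\|y\|_\infty\le16\alpha$, in which $i$ and $j$ have opposite signs. The signs divide $I$ into two nonempty parts, whose sums $(v(I)\pm y)/2$ again have supremum norm at most $16\alpha$. Continue until only singletons remain.

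\subsection{Proof of Lemma \ref{lem:head}}\label{app:head}

Call $u\in\Z^H$ \emph{harmless} if, whenever $x$ is a winning profile and $x+u$ is a profile, $x+u$ wins. Call it \emph{safe} if this holds for all $x\in R(400\eta)$. At least one of $u$ and $-u$ is harmless. Otherwise there would be winning $x,x'$ with $x+u$ and $x'-u$ losing, contrary to Lemma \ref{lem:trade}.

For $a\in\{-1,0,1\}^H$, let $F(a)$ be the number of $x\in R(500\eta)$ for which $x+a$ wins. All these $x+a$ are profiles, because $500\eta=\theta/2$. We claim that
\begin{equation}\label{eq:F}
\text{if }F(a')\ge F(a),\ x\in R(500\eta)\text{ and }x+a\text{ wins, then }x+a'\text{ wins.}
\end{equation}
This is clear if $a'-a$ is harmless. If not, then $a-a'$ is harmless, so the set counted by $F(a')$ is contained in the set counted by $F(a)$. The two sets are then equal, and (\ref{eq:F}) follows. In particular, $F(a')\ge F(a)$ implies that $a'-a$ is safe.

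Call a nonzero safe vector $u$ \emph{negligible} if there is a \emph{chain} $u=g_0,g_1,\dots,g_s$ in $\{-1,0,1\}^H$ such that each $g_{j+1}-2g_j$ is safe and $g=g_s$ satisfies (c).

\subsubsection{Every set of $r$ head cells supports a negligible vector}

Let $U\subseteq H$ have $r$ elements. List $\{0,1\}^U$ as $a_1,\dots,a_{2^r}$ in nondecreasing order of $F$. Among the differences $a_{i+2^s}-a_i$, let $g_s$ be one with the smallest value of $F$.

To verify (c), select one player from each cell of $U$. Write $X=Y+A$, where $A\in\{0,1\}^U$ records the votes of the selected players and $Y$ is the profile of all other votes. Condition on $Y=y$. We may assume that $y+a\in R(\eta)$ for some $a\in\{0,1\}^U$, and then $y$ and all $y+a_i$ lie in $R(2\eta)$.

By (\ref{eq:F}), there is $i_0$ such that $y+a_i$ wins exactly when $i\ge i_0$. If $i\ge i_0+2^s$, then $y+a_{i-2^s}$ wins. The vector $(a_i-a_{i-2^s})-g_s$ is safe by the choice of $g_s$, so $y+a_i-g_s$ wins too. Hence at most $2^s$ values of $A$ make $X$ win and $X-g_s$ lose. Each value has probability at most $(1-\theta)^r\le4^{-s}$, and (c) follows.

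We construct the rest of the chain downwards. Suppose that $g_{j+1}=a_{i+2^{j+1}}-a_i$. Write it as $g'+g''$, where $g'=a_{i+2^j}-a_i$ and $g''=a_{i+2^{j+1}}-a_{i+2^j}$. If $g''-g'$ is harmless, put $g_j=g'$. Otherwise $g'-g''$ is harmless, and we put $g_j=g''$. In both cases $g_{j+1}-2g_j$ is harmless. The last vector $g_0$ has the form $a_{i+1}-a_i$, so it is nonzero and safe. It is thus negligible and supported on $U$.

\subsubsection{The choice of $V$ and $g$}

Let $T\subseteq H$ be a maximal set that supports no negligible vector. We have just shown that $|T|<r$. If $T=H$, the lemma holds with $V=\{0\}$ and $g=0$.

Otherwise, for each $t\in H\setminus T$ choose a negligible $u^t$ supported on $T\cup\{t\}$. Its $t$-th entry is $\pm1$. Let $V$ be the group generated by these vectors. Let $g_0$ be the $u^t$ with the largest value of $F$, let $g_0,\dots,g_s$ be its chain, and put $g=g_s$. Then (c) holds, and all the vectors
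\begin{equation}\label{eq:moves}
u^t,\qquad g_0,\qquad g_0-u^t,\qquad g_{j+1}-2g_j
\end{equation}
are safe.

\subsubsection{Proof of (a)}

The span of $V$ has codimension $|T|$. Consider a point $\sum_tc_tu^t$ in it. After subtracting an element of $V$, we may assume that $c\in[0,1]^{H\setminus T}$. Let $c'$ be a vertex of the polytope
\[
\Bigl\{c'\in[0,1]^{H\setminus T}:\ \sum_tc'_tu^t\text{ and }\sum_tc_tu^t\text{ agree on }T\Bigr\}.
\]
At most $|T|$ coordinates of $c'$ are fractional. So $\sum_t\lfloor c'_t\rfloor u^t\in V$ differs from the given point by at most $|T|$ in each coordinate of $T$, and by at most $1$ in every other coordinate.

\subsubsection{Proof of (b)}

Write $v=\sum_tc_tu^t$ with integers $c_t$. Then $|c_t|=|v_t|\le m$. So $v$ is a sum of at most $Dm\le2^s$ terms $\pm u^t$, where all terms with the same $t$ have the same sign. Add zero terms to make their number exactly $2^s$.

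Apply the Steinitz lemma to the restrictions of these terms to $T$, after subtracting their mean. This orders the terms so that, on $T$, their $i$-th partial sum $\sigma_i$ is within $2r$ of $2^{-s}iv$. Outside $T$, each coordinate of $\sigma_i$ lies between $0$ and the corresponding coordinate of $v$. Hence
\[
\|\sigma_i\|_\infty\le100\eta m+2r\qquad(0\le i\le2^s).
\]

We add these terms to $x$ one at a time and record the compensation on a binary counter. For $0\le i\le2^s$, let $\gamma_i$ be the sum of the $g_j$ over the positions $j$ of the ones in the binary expansion of $i$. Thus $\gamma_0=0$ and $\gamma_{2^s}=g$. If the expansion of $i$ ends in exactly $J$ ones, then
\[
\gamma_{i+1}-\gamma_i=g_0+\sum_{j=0}^{J-1}(g_{j+1}-2g_j).
\]
We can therefore pass from $x+\sigma_i+\gamma_i$ to $x+\sigma_{i+1}+\gamma_{i+1}$ as follows. First add $(\sigma_{i+1}-\sigma_i)+g_0$, which is a sum of at most two of the vectors in (\ref{eq:moves}). Then add the carries $g_{j+1}-2g_j$ for $j=0,\dots,J-1$, in this order.

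Every point visited is $x$ plus some $\sigma_i$ plus at most $s+1$ of the vectors $g_j$. Its head coordinates are within $300\eta m+2r+s+1\le400\eta m$ of $pn_t$. So every point visited is a profile in $R(400\eta)$, and each step preserves winning. The final point is $x+v+g$.

\subsection{Proof of Lemma \ref{lem:good}}

\subsubsection{Conditions (G1) and (G2)}

Head cells have fewer than $2m$ members. By Hoeffding's inequality, (G1) fails with probability at most $2De^{-\eta^2m}$.

The same inequality gives $\Pr(y\cdot(X-\mu)_H\ge\lambda)\le e^{-\lambda^2/m}$ for each unit vector $y\in\R^H$ and each $\lambda>0$. The unit sphere of $V^\perp$ has a $\frac12$-net of at most $5^r$ points, and the norm of a vector in $V^\perp$ is at most twice its largest inner product with a point of the net. Therefore
\[
\Pr\bigl(\|\Pi(X-\mu)_H\|_2>\eta m/2\bigr)\le5^re^{-\eta^2m/16}.
\]
Since $D\le2^s$ and $s\le r\le\eta^3m$, both of these bounds are $O(2^{-s})$.

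The block containing tail position $j$ has length between $(j/2)^{2/3}$ and $2j^{2/3}$. Hence
\[
\mathbf E\sum_B(\bar X_B-p)^2\le\sum_B\frac1{|B|}\le\sum_{j>\ell}(2/j)^{4/3}=O(\ell^{-1/3}).
\]
By Markov's inequality, $\sum_B(\bar X_B-p)^2$ exceeds $\eta^2/4$ with probability $O(\ell^{-1/3})$. So (G2) fails with probability $O(2^{-s}+\ell^{-1/3})$.

\subsubsection{Condition (G3)}

For tail position $j$ put $\varepsilon_j=\max\{j,\ell\}^{-3/5}$, which is less than $\theta$. Generate the vote at that position as $\mathbf 1\{U_j\le p\}$, with independent uniform $U_j\in[0,1]$. Let $X^\pm$ have the same head as $X$ and the tail votes $\mathbf 1\{U_j\le p\pm\varepsilon_j\}$. Then $X^-\le X\le X^+$.

We have $\sum_j\varepsilon_j^2\le6\ell^{-1/5}$. The likelihood ratio of the law of $X^\pm$ to that of $X$ has second moment
\[
\prod_j\Bigl(1+\frac{\varepsilon_j^2}{p(1-p)}\Bigr)=1+O(\ell^{-1/5}).
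\]
So these laws are within $O(\ell^{-1/10})$ in total variation. As $f$ is monotone, $\Pr(f(X^\pm)\ne f(X))=|\mathbf Ef(X^\pm)-\mathbf Ef(X)|$ obeys the same bound. Combining this with Lemma \ref{lem:head}(c), transferred to the law of $X^-$, and with the estimate for (G1), we see that, except with probability $O(2^{-s}+\ell^{-1/10})$,
\begin{equation}\label{eq:stable}
X^--g\text{ wins if }X\text{ wins},\qquad X^+\text{ loses if }X\text{ loses}.
\end{equation}

Next, let $\Sigma_j(z)$ be the sum of the first $j$ tail coordinates of $z$, and let $j\ge\ell$. Each of $\Sigma_j(X-X^-)$ and $\Sigma_j(X^+-X)$ is a sum of independent indicators with mean at least $j^{2/5}$. By Chernoff's bound, each is below $j^{2/5}/2$ with probability at most $\exp(-j^{2/5}/8)$.

Also, $\Sigma_\ell(\hat X-X)=0$. For $j$ in a block $B$, the quantity $\Sigma_j(\hat X-X)$ is a linear combination of the votes in $B$, with coefficients in $[-1,1]$ that sum to zero. By Hoeffding's inequality, its absolute value exceeds $j^{2/5}/4$ with probability at most $2\exp(-j^{2/15}/16)$.

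These probabilities, summed over $j\ge\ell$, total $O(\ell^{-1/10})$. Suppose that none of the corresponding events occurs. Since $\ell^{2/5}/4\ge1$, we then have $\Sigma_j(X^-)\le\Sigma_j(\hat X-e)$ and $\Sigma_j(\hat X)\le\Sigma_j(X^+)$ for all $j\ge\ell$. The same inequalities are immediate for $j<\ell$, and all these vectors have the same head. Thus
\[
X^-\dom\hat X-e\qquad\text{and}\qquad\hat X\dom X^+.
\]
Together with (\ref{eq:stable}), this gives (G3).

\subsection{Proof of Proposition \ref{prop:tight}(ii)}

Add $2m$ new players to the $15$-player game $\widetilde G_5$. Let a coalition win if it contains more than $m$ new players, or exactly $m$ new players and a winning coalition of $\widetilde G_5$.

In a $2$-trade of this game, all four coalitions would contain exactly $m$ new players, and their old players would form a $2$-trade of $\widetilde G_5$. So the game is $C$-complete. The new players are equally desirable, and an old player is decisive only when the new ones are tied, which has probability $\pi_m$. Hence $\beta(m)\le\pi_m$. For each tied vote of the new players, any weighted rule errs on at least one of the $2^{15}$ votes of the old ones. Hence $\delta\ge2^{-15}\pi_m$.

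\subsection{Proof of Proposition \ref{prop:replica}}\label{app:replica}

Note that $h>16$. Take an $h\times h$ Hadamard matrix with rows $\mathbf 1,\chi,\rho_3,\dots,\rho_h$, and let $P$ and $Q$ be the sets of columns where $\chi=1$ and $\chi=-1$, respectively. Choose a spanning tree of the complete bipartite graph between $P$ and $Q$. Let $A$ be the $n\times h$ zero-one matrix whose rows are the $h-2$ vectors $(\mathbf 1+\rho_t)/2$ and the indicator vectors of the $h-1$ tree edges. Its kernel is $\R\chi$.

Shift the profiles of the replica by $(M-1)/2$ in each coordinate, so that they fill the box $\Omega=\{y\in\Z^n:|2y_t-1|\le M\text{ for all }t\}$. The original game then lives on $\{0,1\}^n$. Consider the affine subspace $\mathcal A=\{Ac:\mathbf 1\cdot c=1\}$.

Let $y=Ac\in\mathcal A\cap\Omega$, with $\mathbf 1\cdot c=1$. Adding a multiple of $\chi$ to $c$, we can make one entry of $c$ an integer, and the tree rows then force all entries to be integers. Put $\tau=\chi\cdot c/h$. Each $\rho_t\cdot c$ equals $2y_{t'}-1$ for the corresponding coordinate $t'$. So Parseval's identity gives
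\[
h\operatorname{dist}(\tau,\Z)^2\le\|c-\tau\chi\|_2^2=\frac1h\Bigl(1+\sum_{t\ge3}(\rho_t\cdot c)^2\Bigr)\le M^2<\frac h{16}.
\]
Consequently there is a unique integer vector $c(y)$ with $Ac(y)=y$ and $\mathbf 1\cdot c(y)=1$ for which $\tau(y)=\chi\cdot c(y)/h$ lies in $(-1/4,1/4)$.

A nonzero vector parallel to $\mathcal A$ has a nonzero entry in each of the two groups of rows, so no coordinate direction is parallel to $\mathcal A$. A generic linear functional $w$ that is constant on $\mathcal A$ therefore has no zero coefficient, and it takes its value $q$ on $\mathcal A$ at no other point of $\Omega$. Declare $y\in\Omega$ winning if $w\cdot y>q$, or if $y\in\mathcal A$ and $\tau(y)>0$.

Suppose that $x+x'=y+y'$, with $x,x'$ winning and $y,y'$ losing. Then all four points lie in $\mathcal A$. The integer vector $c(x)+c(x')-c(y)-c(y')$ is in the kernel of $A$, so it equals $k\chi$ for an integer $k$. But $k=\tau(x)+\tau(x')-\tau(y)-\tau(y')\in(0,1)$. Hence there is no $2$-trade.

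The $i$-th column of $A$ lies in $\mathcal A\cap\{0,1\}^n$ and has $\tau=\chi_i/h$. So the columns in $P$ win and those in $Q$ lose. These two sets of columns have the same size and, since $A\chi=0$, the same sum. Thus no threshold rule represents the labels on $\{0,1\}^n$.

Finally, replace $y_t$ by $1-y_t$ in each coordinate with $w_t<0$. This preserves $\Omega$, the cube $\{0,1\}^n$ and the two properties just proved, and it makes all the coefficients positive. The labels are then monotone. They define a $C$-complete $M$-replica of a game that is not weighted.

\end{document}
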